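# Ridge Regression: Gaussian Structure, Moments, and Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We answer three questions about the distribution of the ridge estimator: (1) which Gaussian vector represents it when the features are dependent and heavy-tailed? (2) how accurate is the representation? and (3) up to which dimension does it hold? Our only assumption is that the iid datapoints have one-dimensional marginals bounded in $L^q$, for some $q>2$. We couple the estimator, in Euclidean norm, with a Gaussian vector given by fixed point equations. We find the worst-case error of the coupling up to constants, for every sample size $n$, dimension $p$ and exponent $q$, and show that no other Gaussian vector improves on it. For $p\ge n$ the error has order $\min\{1,p/(n\log n)\}^{1/2-1/q}$. Thus the representation holds uniformly exactly when $p=o(n\log n)$.

## 1 Introduction

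When the number of features $p$ is comparable to the sample size $n$, the ridge estimator $\hat\beta$ stays at a distance of order one from its mean. Liu and Dobriban (2020, Theorem 1) represent it as a linear transform of the true parameter plus a Gaussian term. They work in a linear model with $p/n\to\gamma$, Gaussian noise, and a design built from iid entries with $8+c$ moments. Their equivalence concerns fixed linear combinations of the coordinates. It does not detect the Gaussian term, whose fixed linear combinations vanish, and as they point out, it does not cover quadratic functionals.

We first give a representation in Euclidean norm, which controls all Lipschitz and quadratic functionals at once. It needs no linear model, no independence between features, and no concentration of their norm or quadratic forms. Any number of moments above two suffices.

Second, we determine its accuracy. Our upper and lower bounds match for all $n$, $p$ and $q$, and the lower bound applies to every Gaussian approximation. In the proportional regime the error has exact order $(\log n)^{1/q-1/2}$. Third, we locate the dimension at which the representation fails, namely $p$ of order $n\log n$.

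The main difficulty is that, for $p$ of order $n$, a single datapoint moves $\hat\beta$ by as much as the standard deviation of a coordinate. The usual third-order bound in Lindeberg's method is then too large. We show that the remainder is small *after averaging over the datapoint*, because two independent datapoints are nearly orthogonal.

The closest earlier work is Han and Xu (2023). They compare Lipschitz functionals of ridge with a Gaussian sequence model, for designs built from independent sub-Gaussian entries in the proportional regime; see also Han and Shen (2022). On that subclass their errors are polynomially small, hence smaller than ours, and they allow vanishing regularization. Louart (2026) and Lam, Dörnemann and Dette (2026) prove central limit theorems for linear projections of regularized estimators. Yaakoubi et al. (2026) study concentrated non-Gaussian designs, and take Gaussianity of the minimizer as an assumption. For sums of independent vectors, Wasserstein bounds are due to Zhai (2018), Eldan, Mikulincer and Zhai (2020), and Bonis (2020). When $p$ is of order $n$, these do not improve on the trivial bound.

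Our proofs use leave-one-out identities as in El Karoui (2018), and an interpolation between sample and deterministic covariances similar to that of Cheng and Montanari (2022). Other borrowed tools are credited where they appear.

Section 2 states the representation, and Section 3 its optimality. Section 4 treats linear models and sums of independent vectors. All proofs are in the Appendix.

## 2 Ridge regression

We observe iid copies $z_i=(x_i,y_i)$, $i\le n$, of a vector $z=(x,y)\in\mathbb R^p\times\mathbb R$. For $\lambda>0$, the ridge estimator is
$$\hat\beta=(\hat\Sigma+\lambda I)^{-1}\frac1n\sum_i x_iy_i,\qquad \hat\Sigma=\frac1n\sum_i x_ix_i^\top .$$
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|,\|\cdot\|_F,\|\cdot\|_{\rm tr}$ for the operator, Frobenius and trace norms. For a random vector, $\|U\|_q=(\mathbb E|U|^q)^{1/q}$. The Wasserstein distance $W_2(U,U')$ is the minimum of $\|U-U'\|_2$ over couplings. Our assumption is
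$$\|v^\top z\|_q\le K|v|\qquad\text{for all }v\in\mathbb R^{p+1}.\tag{1}$$

Define a matrix $Q\succ0$, a weight function $\rho$, a vector $m$ and a matrix $\Omega\succeq0$ by
$$\rho(x)=\frac1{1+x^\top Qx/n},\qquad Q=\big(\lambda I+\mathbb E[\rho(x)xx^\top]\big)^{-1},\qquad m=Q\,\mathbb E[\rho(x)xy],\tag{2}$$
$$\Omega=\frac1nQ\Big\{\operatorname{Cov}\big[\rho(x)(y-x^\top m)x\big]+\mathbb E\big[\rho(x)^2(x^\top\Omega x)\,xx^\top\big]\Big\}Q.\tag{3}$$
These equations have a unique solution (Lemma A.1). Finally, put
$$\gamma=\frac pn,\qquad L=\log(2p),\qquad \delta=\min\Big\{1,\frac\gamma L\Big\},$$
$$R=R_q(n,p)=\begin{cases}\min\{\delta^{1-2/q},\ \gamma^{q/2-1}\},&2\le q\le4,\\[2pt] \min\{\delta^{1-2/q},\ \gamma\,\delta^{1-4/q}\},&q\ge4.\end{cases}$$

**Theorem 1 (Representation of ridge in Euclidean norm).** *Let $q>2$ and $K,\lambda>0$. There is $C=C(q,K,\lambda)$ such that the following holds for all $n\ge2$, $p\ge1$ and all laws satisfying (1). One can construct $Z\sim\mathcal N(0,I_p)$ jointly with the data so that*
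$$\mathbb E\big|\hat\beta-m-\Omega^{1/2}Z\big|^2\le C\,R_q(n,p).$$

We make three remarks.

1. **Outline of the proof.** For $p$ close to $n$ or larger, we replace the datapoints one at a time by surrogates. A surrogate adds a deterministic matrix to the Gram matrix and a Gaussian vector to $\sum_i x_iy_i$. We compare smoothed test functions, and the amount of smoothing needed gives the factor $1/L$. For smaller $p$ we linearize the estimator and apply Theorem 4.

2. **Meaning of the weights.** The function $\rho(x)$ plays the role of one minus the leverage of a datapoint at $x$. The mean $m$ is a population ridge fit with these weights, and (3) is a sandwich formula whose residual includes the estimation error. The function $\rho$ replaces the scalar $c_p$ of Liu and Dobriban. It need not be nearly constant, for example in scale mixtures.

3. **The regimes.** Up to constants, the squared error bound is as follows.

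| Dimension | $R_q(n,p)$ |
|---|---|
| $p\gtrsim n\log n$ | $1$ |
| $n(\log n)^{-2/(q-2)}\lesssim p\lesssim n\log n$ | $\big(p/(n\log n)\big)^{1-2/q}$ |
| smaller $p$, $q\ge4$ | $(p/n)^{2-4/q}(\log 2p)^{4/q-1}$ |
| smaller $p$, $q\le4$ | $(p/n)^{q/2-1}$ |

**Nonlinear functionals.** Under the coupling, every 1-Lipschitz function of $\hat\beta$ is within $C\sqrt R$, in $L^2$, of its Gaussian counterpart. Also, for fixed $A$ and $b$ with $\|A\|\le 1$ and $|b|\le1$,
$$\mathbb E|A(\hat\beta-b)|^2=|A(m-b)|^2+\operatorname{tr}(A\Omega A^\top)+O(\sqrt R).$$
This gives the bias and variance without a random-effects assumption.

## 3 Optimality

Could a better proof, or a different mean and covariance, give a smaller error? The next result rules out both.

**Theorem 2 (Lower bound).** *Let $q\ge2$ and $K,\lambda>0$. There is $c=c(q,K,\lambda)>0$ such that for all $n\ge2$ and $p\ge1$, some law satisfying (1) has*
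$$W_2^2(\hat\beta,N)\ge c\,R_q(n,p)\qquad\text{for every Gaussian vector }N.$$

**Outline of the proof.** A moment bound allows the features to take only polynomially many values. If about $p/L$ datapoints are nonzero, then $\hat\beta$ has entropy at most $p/8$. This is too little to approximate an isotropic Gaussian in $p$ dimensions.

**Thresholds.** For $q>2$, the worst-case error tends to zero with $n$ if and only if $p=o(n\log n)$. At $q=2$ we have $R=1$, so bounded second moments give no uniform approximation in any dimension. For $p/n$ small, the last two rows of the table show that the worst-case squared error is of smaller order than $p/n$ only if $q>4$.

**Scope.** The lower bound is a worst case over (1), and particular designs can converge faster. We do not determine the optimal rate under exponential tails, or the dependence on $\lambda$ as $\lambda\to0$.

## 4 Special cases

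### 4.1 Linear models

Let $y=x^\top\beta+\varepsilon$ and $x=\Sigma^{1/2}u$. The entries of $u$ are independent with mean zero and unit variance. The noise is independent of $u$, with mean zero and variance $\sigma^2$. Let $c_p$ be the positive solution of $1-c_p=\frac{c_p}n\operatorname{tr}[\Sigma(c_p\Sigma+\lambda I)^{-1}]$, and put
$$D=c_p\Sigma(c_p\Sigma+\lambda I)^{-1},\qquad \tau^2=\frac{\sigma^2+|\Sigma^{1/2}(I-D)\beta|^2}{1-\operatorname{tr}(D^2)/n}.$$

**Corollary 3 (Linear model).** *Let $q>2$. Suppose that $\|u_j\|_q$, $\|\varepsilon\|_q$, $\|\Sigma\|$, $|\beta|$, $p/n$ and $n/p$ are at most $K$. Then for a suitable coupling with $Z\sim\mathcal N(0,I_p)$,*
$$\Big\|\hat\beta-D\beta-\frac{\tau c_p}{\sqrt n}\,\Sigma^{1/2}(c_p\Sigma+\lambda I)^{-1}Z\Big\|_2\le C(\log n)^{1/q-1/2}.$$
*If $q>4$, then also $w_n^\top(\hat\beta-D\beta)\to0$ almost surely for every bounded deterministic sequence $w_n$.*

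The last assertion is the equivalence of Liu and Dobriban, under weaker moment assumptions. (Their proof gives the signal coefficient $D$; in their displayed statement the labels $A$ and $B$ appear to be interchanged.) The Gaussian vector in the corollary is the sequence model of Han and Xu. Since $\tau$ can be positive when $\sigma=0$, it carries randomness from the design as well as from the noise.

### 4.2 Sums of independent vectors

In low dimensions, Theorem 1 rests on the following central limit theorem. It allows any covariance, including a singular one.

**Theorem 4 (Central limit theorem from marginal moments).** *Let $s>2$. Let $\zeta_i\in\mathbb R^p$ be iid and centered, with $\|w^\top\zeta_1\|_s\le|w|$ for all $w$. Then*
$$W_2^2\Big(n^{-1/2}\sum_{i\le n}\zeta_i,\ \mathcal N(0,\operatorname{Cov}\zeta_1)\Big)\le C_s\,p\,\delta^{1-2/s}.$$

The trivial bound is $2p$, so the theorem is informative throughout the range $p=o(n\log n)$.

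## A Appendix

### A.1 Preliminaries

Dividing the data by $\sqrt\lambda$ changes none of $\hat\beta,m,\Omega$. We therefore take $\lambda=1$, adjusting $K$. Constants $C,c>0$ depend only on $q$ and $K$. The expectation $\mathbb E_z$ integrates only over a fresh datapoint $z$. For $G\succeq0$, put
$$\rho_G=\frac1{1+x^\top Gx/n},\quad S(G)=\mathbb E_z[\rho_Gxx^\top],\quad \omega=\min\{1,|x|/\sqrt n\}.$$
Write $S=S(Q)$ and $h=\mathbb E[\rho xy]$. Then $\mathbb E[\rho(y-x^\top m)x]=h-Sm=m$.

Minkowski's inequality gives $\|x\|_q\le K\sqrt p$. By Hölder's inequality, any real variable $r$ with $\|r\|_q\le C$ satisfies
$$\mathbb E[r^2\omega^j]\le C\gamma^{\min(j,q-2)/2},\qquad j=2,4.\tag{4}$$
Hölder's inequality also gives
$$\mathbb E[|U|V]\le C(\mathbb EV)^{1-2/q}\qquad\text{if }\|U\|_{q/2}\le C\text{ and }0\le V\le C.\tag{5}$$

**Lemma A.1 (Fixed points).** *Equations (2)–(3) have a unique solution. It satisfies $(1+K^2)^{-1}I\preceq Q\preceq I$ and $\operatorname{tr}\Omega\le C\,\mathbb E[(y-x^\top m)^2\omega^2]$. If $Q'\succ0$ and $\|Q'^{-1}-I-S(Q')\|\le\eta<1$, then $(1-\eta)Q'\preceq Q\preceq(1+\eta)Q'$.*

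*Proof.* The map $G\mapsto(I+S(G))^{-1}$ is continuous and increasing, with values between $(1+K^2)^{-1}I$ and $I$. Its iterates from $I$ decrease to a fixed point $Q$.

Let $a$ be minimal with $Q\preceq aQ'$, and suppose $a>1$. Then $S(Q)\succeq S(Q')/a$, so
$$Q^{-1}\succeq Q'^{-1}/a+(1-(1+\eta)/a)I.$$
By minimality $Q^{-1}-Q'^{-1}/a$ is singular, so $a\le1+\eta$. Likewise, if $a>1$ is minimal with $Q'\preceq aQ$, then $Q'^{-1}\succeq Q^{-1}/a+(1-\eta-1/a)I$, so $1/a\ge1-\eta$. Taking $\eta=0$ gives uniqueness.

Write (3) as $\Omega=\Omega'+\mathcal T\Omega$, where $\Omega'$ is the covariance term. The linear map $\mathcal T$ preserves positivity, and for $A\succeq0$,
$$\operatorname{tr}(Q^{-1}\mathcal TA)=\mathbb E[\rho(1-\rho)x^\top Ax]\le\operatorname{tr}(SA)\le\frac{K^2}{1+K^2}\operatorname{tr}(Q^{-1}A).$$
So $\Omega=\sum_{j\ge0}\mathcal T^j\Omega'$ is the unique solution. Moreover, $\operatorname{tr}\Omega\le C\operatorname{tr}(Q^{-1}\Omega')\le C\,\mathbb E[(y-x^\top m)^2(1-\rho)]$, and $1-\rho\le\omega^2$. ∎

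For $0\preceq G\preceq I$ we have $|Gx|^2\le x^\top Gx$. Together with the bounds on $Q$, this gives
$$\frac{\rho|x|^2}n\le C,\quad \frac{\rho|x|}{\sqrt n}\le C\omega,\quad 1-\rho\le\omega^2,\quad \frac{\rho_G|Gx|^2}n\le1,\quad \frac{\rho_G|Gx|}{\sqrt n}\le\omega.\tag{6}$$
If $G^{-1}\succeq I+\frac1n\sum_{i\le j}x_ix_i^\top$, then $\|G(\frac1n\sum_{i\le j}x_ix_i^\top)G\|\le1$. Hence, for all real $a_i$,
$$\Big|G\,\frac1n\sum_{i\le j}a_ix_i\Big|^2\le\frac1n\sum_{i\le j}a_i^2.\tag{7}$$

Let $\mathcal F$ be the set of $C^1$ functions on $\mathbb R^p$ with $|\nabla f(0)|\le1$ and 1-Lipschitz gradient. The three parts of the next lemma are known, and are due respectively to Gelbrich (1990), Bołbotowski and Bouchitté (2025), and Peyre (2018), up to the form of the statement.

**Lemma A.2 (Transport).**

(a) *Replacing $U$ and $U'$ by Gaussians with the same means and covariances does not increase $W_2(U,U')$.*

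(b) *If $\|U\|_2,\|U'\|_2\le C$, then $W_2^2(U,U')\le C'\sup_{f\in\mathcal F}|\mathbb Ef(U)-\mathbb Ef(U')|$, where $C'$ depends only on $C$.*

(c) *Let $\mu,\nu,\phi$ be probability densities with finite second moments. If $\nu\ge\kappa\phi$ and $\mu-\nu=-\operatorname{div}(\phi J)$, then $W_2(\mu,\nu)\le2\kappa^{-1/2}\|J\|_{L^2(\phi)}$.*

*Proof.* (a) Take the Gaussian pair with the joint mean and covariance of an optimal coupling.

(b) Under an optimal coupling, $U'\in\partial\varphi(U)$ for a convex function $\varphi$. The proximal map $P=(I+\partial\varphi)^{-1}$ is a gradient, and $I-2P$ is 1-Lipschitz. So there is an $f$ with 2-Lipschitz gradient $\nabla f(b)=(I-2P)(2b)$. At $b=(U+U')/2$ this gradient equals $U'-U$. Expanding around that point gives $f(U')-f(U)\ge|U'-U|^2/2$. Also $|\nabla f(0)|\le|U'-U|+|U+U'|$ almost surely. Taking expectations shows that $f$ is a bounded multiple of an element of $\mathcal F$, and proves the claim.

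(c) The path $\nu_u=(1-u)\nu+u\mu$ solves the continuity equation with velocity $\phi J/\nu_u$. The $L^2(\nu_u)$ norm of this velocity is at most $(\kappa(1-u))^{-1/2}\|J\|_{L^2(\phi)}$. Its integral over $u\in[0,1]$ bounds $W_2$ (Ambrosio et al., 2008, Theorem 8.3.1). ∎

**Lemma A.3 (Averaged Taylor remainder).** *Let $f=f_0*\mathcal N(0,tI/n)$ with $f_0\in\mathcal F$, and fix $b$. For a random vector $\xi\in L^2$, put*
$$\operatorname{Rem}(\xi)=f(b+\xi/\sqrt n)-f(b)-\frac{\nabla f(b)^\top\xi}{\sqrt n}-\frac{\xi^\top\nabla^2f(b)\xi}{2n}.$$
*Let $\mathcal A\subset\{|\xi|\le B\}$ be an event, and let $\bar\xi'$ be an independent copy of $\bar\xi=\xi1_{\mathcal A}$. Then*
$$n|\mathbb E\operatorname{Rem}(\xi)|\le\mathbb E[|\xi|^21_{\mathcal A^c}]+\Big(\frac pt\,e^{B^2/t}\,\mathbb E|\bar\xi^\top\bar\xi'|^3\Big)^{1/2}.$$

*Proof.* We have
$$n\operatorname{Rem}(\xi)=\int_0^1(1-u)\,\xi^\top[\nabla^2f(b+u\xi/\sqrt n)-\nabla^2f(b)]\xi\,du.$$
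This is at most $|\xi|^2$ in absolute value, which handles $\mathcal A^c$.

Let $Z$ be standard Gaussian and $H=\nabla^2f_0(b+\sqrt{t/n}\,Z)$, using the weak Hessian. Then $\|H\|_F\le\sqrt p$. Put $\mathcal L_v=\exp(v^\top Z-|v|^2/2)$. A Gaussian change of variables shows that the bracket above equals $\mathbb E_Z[H(\mathcal L_{u\xi/\sqrt t}-1)]$. Also $\mathbb E_Z[(\mathcal L_v-1)(\mathcal L_{v'}-1)]=e^{v^\top v'}-1$.

Average over $\bar\xi$ first, and then apply Cauchy–Schwarz in $Z$. For each $u$, the mean of the quadratic form is at most
$$\sqrt p\,\Big(\mathbb E\big[(\bar\xi^\top\bar\xi')^2\big(e^{u^2\bar\xi^\top\bar\xi'/t}-1\big)\big]\Big)^{1/2}$$
in absolute value. Conclude with $|e^a-1|\le|a|e^{|a|}$. ∎

### A.2 Proof of Theorem 1

Let $\beta_*\sim\mathcal N(m,\Omega)$ be independent of the data. We must bound $W_2^2(\hat\beta,\beta_*)$. Both vectors are bounded in $L^2$, by (7) and Lemma A.1. Also $\delta^2/2\le R\le1$ and $\delta\ge1/n$. So we may assume that $n$ is large and $\gamma\le L$. Then $\delta=\gamma/L$ and $\gamma\le L\le C\log n$.

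In Section A.2.1 we prove
$$W_2^2(\hat\beta,\beta_*)\le C\big(R+n^{-c}R^{-1/2}\big).\tag{8}$$
This gives the theorem if $\delta\ge n^{-c/3}$. Otherwise $\gamma\le n^{-c/4}$, a case we treat in Section A.2.2.

#### A.2.1 High dimensions

Call a quantity *small* if it is at most $Cn^{-c}$. Multiplying by powers of $\gamma$ or $L$ preserves smallness. Put $\alpha=\min(q,3)/2-1>0$ and $M=n^{\alpha/12}$. By (1),
$$n\,\mathbb E\min\{1,|w^\top x|/\sqrt n\}^3\le Cn^{-\alpha}\qquad(|w|\le1).\tag{9}$$

Define $\varsigma^2=(y-x^\top m)^2+x^\top\Omega x$. Since $\operatorname{tr}\Omega\le C$, we have $\|\varsigma\|_q\le C$. Set
$$\Gamma(b)=\mathbb E_z[\rho^2(y-x^\top b)^2xx^\top],\quad \Gamma=\mathbb E\,\Gamma(\beta_*)=\mathbb E[\rho^2\varsigma^2xx^\top],\quad \Gamma_M=\mathbb E[\rho^2\min(\varsigma^2,M^2)xx^\top].$$
Equation (3) reads $\Omega=Q(\Gamma-mm^\top)Q/n$. We have $\|\Gamma_M\|\le CM^2$. By (6), $\operatorname{tr}\Gamma/n\le C\,\mathbb E[\varsigma^2\omega^2]\le C$, and $\operatorname{tr}(\Gamma-\Gamma_M)/n$ is small.

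**The interpolation.** Let $g_i\sim\mathcal N(0,\Gamma_M)$ be iid and independent of the data. For $j+l\le n$, define the *hybrid* with $j$ datapoints and $l$ surrogates by
$$G_{j,l}=\Big(I+\frac1n\sum_{i\le j}x_ix_i^\top+\frac lnS\Big)^{-1},\qquad \beta_{j,l}=G_{j,l}\,\frac1n\Big(\sum_{i\le j}x_iy_i+\sum_{i\le l}(h+g_i)\Big).$$
Then $\beta_{n,0}=\hat\beta$, $G_{0,n}=Q$, and $\beta_{0,n}\sim\mathcal N(m,Q\Gamma_MQ/n)$. By (7) and the equivalence of Gaussian moments, $\|\beta_{j,l}\|_q\le C$.

Let $(G,\beta)$ be a hybrid. For a fresh datapoint, put $r=y-x^\top\beta$, so that $\|r\|_q\le C$. By the Sherman–Morrison formula, adding this datapoint changes the hybrid to
$$G-\frac{\rho_GGxx^\top G}n,\qquad \beta+\frac\xi{\sqrt n},\qquad\text{where }\xi=\frac{\rho_G\,r\,Gx}{\sqrt n}.\tag{10}$$
Adding a surrogate changes it to
$$G^+=G-\frac{GSG}n+O(n^{-2}),\qquad \beta+\mu+\frac{\xi_g}{\sqrt n},\qquad\text{where }\mu=\frac{G^+(h-S\beta)}n,\quad \xi_g=\frac{G^+g}{\sqrt n}.\tag{11}$$
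The error in $G^+$ is in operator norm.

In Steps 1–5, $(G,\beta)=(G_{k-1,n-k},\beta_{k-1,n-k})$, and all bounds are uniform in $1\le k\le n$. We use the Efron–Stein inequality in the form $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$, where $F_i$ does not depend on the $i$-th variable. Primes on $G$ and $\beta$ in Steps 1 and 2 denote the hybrid with one datapoint or surrogate removed.

**Step 1: the weights.** Put
$$\mathcal E(G)=\sup_{|v|\le1}\mathbb E_z\big[|\rho_G-\rho|(v^\top z)^2\big]\le K^2.$$
We show that $\mathbb E\,\mathcal E(G)$ is small.

For a unit vector $w$, removing datapoint $i$ changes $w^\top Gw$ by at most $\min\{1,(w^\top G'x_i)^2/n\}$. By (9) and Efron–Stein, $\operatorname{Var}(w^\top Gw)\le Cn^{-\alpha}$. With $\bar G=\mathbb EG$, it follows that
$$\mathbb E|\rho_G-\rho_{\bar G}|\le\mathbb E|x^\top(G-\bar G)x|/n\le C\gamma n^{-\alpha/2}.$$
By (6), $|\rho_{\bar G}-\rho|\le C\|\bar G-Q\|$. Hence (5) and Jensen's inequality give
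$$\mathbb E\,\mathcal E(G)\le C\|\bar G-Q\|+Cn^{-c}.$$

Let $u_k=\|\mathbb EG_{k,n-k}-Q\|$, so that $u_0=0$ and $\|\bar G-Q\|\le u_{k-1}+C/n$. Subtracting (11) from (10) gives
$$u_k\le u_{k-1}+\mathbb E\,\mathcal E(G)/n+Cn^{-2}\le(1+C/n)u_{k-1}+Cn^{-1-c}.$$
Thus every $u_k$ is small, and so is $\mathbb E\,\mathcal E(G)$. By (5), $\mathbb E[(1+|\beta|^2)\mathcal E(G)]$ is small as well.

**Step 2: smooth functionals.** Suppose that $|\nabla\phi|\le1$ and that $\nabla\phi$ is 1-Lipschitz. We show that $\operatorname{Var}\phi(\beta)$ is small, uniformly in $\phi$. Write $\beta=\beta'+\Delta$. Then
$$|\phi(\beta)-\phi(\beta')|\le|\nabla\phi(\beta')^\top\Delta|+2\min\{|\Delta|,|\Delta|^2\}.$$
If a datapoint is removed, put $w=G'\nabla\phi(\beta')$ and let $r$ be its residual at $\beta'$. By (6) and (10), the mean square of the right side is at most
$$\frac Cn\,\mathbb E\Big[r^2\min\Big\{1,\frac{(w^\top x)^2+r^2}n\Big\}\Big].$$
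This is at most $Cn^{-1-c}$ by (5). If a surrogate is removed, the mean square is at most
$$C\,\mathbb E|\mu|^2+C\|\Gamma_M\|/n^2+C\,\mathbb E|g|^4/n^4\le CM^2/n^2.$$
Efron–Stein proves the claim.

**Step 3: the matrix $\Gamma(\beta)$.** We show that $\mathbb E\|\Gamma(\beta)-\mathbb E\Gamma(\beta)\|_{\rm tr}/n$ is small.

Fix a bounded $C^2$ function $\psi$ with bounded first two derivatives, such that $0\le\psi(u)\le u^2$ with equality on the right for $|u|\le1$. For $T\ge1$, replacing $r^2$ by $T^2\psi(r/T)$ changes the quantity of interest by at most $CT^{2-q}$, by (6). Put
$$\chi(z,\beta)=\psi(r/T)-\mathbb E_\beta\psi(r/T),\qquad \Xi=\mathbb E_z[\rho^2\chi(z,\beta)xx^\top].$$
Let $z'$ and $\tilde\beta$ be independent copies of $z$ and $\beta$, and put $\kappa(z,z')=\mathbb E_\beta[\chi(z,\beta)\chi(z',\beta)]$. Then
$$\frac{\mathbb E\|\Xi\|_{\rm tr}^2}{n^2}\le\frac\gamma n\,\mathbb E\|\Xi\|_F^2\le\gamma\,\mathbb E\Big[\frac{\rho(x)^2(x^\top x')^2}n\,|\kappa(z,z')|\Big].\tag{12}$$
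The first factor in the last expectation is bounded in $L^{q/2}$, by (1) and (6). The second is bounded, and Fubini's theorem gives
$$\mathbb E\,\kappa(z,z')^2=\mathbb E_{\beta,\tilde\beta}\big(\mathbb E_z[\chi(z,\beta)\chi(z,\tilde\beta)]\big)^2.$$
For fixed $\tilde\beta$, the mean over $\beta$ on the right is the variance of $\phi(\beta)$, where
$$\phi(b)=\mathbb E_z\big[\chi(z,\tilde\beta)\,\psi((y-x^\top b)/T)\big].$$
By (1), the gradient and Hessian of $\phi$ are bounded by $C$, uniformly in $T$ and $\tilde\beta$. Step 2 and (5) show that (12) is small, uniformly in $T$. The quantity of interest is therefore at most $CT^{2-q}+CT^2n^{-c}$. Take $T=n^{c/4}$.

**Step 4: the remainders.** Choose $c_1>0$ so that $e^{c_1L}\le n^{\alpha/4}$, and set
$$B^2=R/\delta,\qquad t=B^2/(c_1L)=R/(c_1\gamma).$$
By (6), $|\xi|\le|r|\omega$. Using (4) for the last bound, we get
$$\|\xi\|_q\le C,\qquad \|\xi\|_{q/2}\le C\sqrt\gamma\ \ (q\ge4),\qquad \mathbb E|\xi|^2\le C\gamma^{q/2-1}\ \ (q\le4).$$
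The same bounds hold for $\xi_g$. Indeed, $|\xi_g|\le|g|/\sqrt n$, the moments of $|g|$ are equivalent, and $\mathbb E|g|^2/n\le C\,\mathbb E[\varsigma^2\omega^2]$. Each of the two vectors therefore satisfies
$$\mathbb E[|\xi|^21_{\{|\xi|>B\}}]\le CR.\tag{13}$$
To see this, consider the three possible values of $R$:

- If $R=\delta^{1-2/q}$, the first bound gives $CB^{2-q}=CR$.
- If $R=\gamma\delta^{1-4/q}$ and $q\ge4$, the second gives $C\gamma^{q/4}B^{2-q/2}=CR$.
- If $R=\gamma^{q/2-1}$ and $q\le4$, the third applies directly.

Now apply Lemma A.3 with $b=\beta$, conditionally on $(G,\beta)$. For $\xi$, take $\mathcal A=\{|\xi|\le B,\ |r|\le M\}$. Then
$$|\bar\xi^\top\bar\xi'|\le M^2\min\{1,|w^\top x'|/\sqrt n\},\qquad w=\rho_G(x)G^2x/\sqrt n,\quad |w|\le1.$$
So (9) gives $n\,\mathbb E|\bar\xi^\top\bar\xi'|^3\le CM^6n^{-\alpha}=Cn^{-\alpha/2}$.

For $\xi_g$, take $\mathcal A=\{|\xi_g|\le B\}$. The covariance of $\xi_g$ has norm at most $CM^2/n$. So the corresponding quantity is at most $CM^3n^{-1/2}\le Cn^{-\alpha/2}$.

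Since $e^{B^2/t}\le n^{\alpha/4}$ and $\gamma/t=c_1\gamma^2/R$, the lemma and (13) give
$$n|\mathbb E\operatorname{Rem}(\xi)|+n|\mathbb E\operatorname{Rem}(\xi_g)|\le C\big(R+n^{-c}R^{-1/2}\big).\tag{14}$$

**Step 5: replacement.** Put
$$d_k=\sup_{f_0\in\mathcal F}|\mathbb Ef_0(\beta_{k,n-k})-\mathbb Ef_0(\beta_*)|.$$
Adding an independent centered vector $\eta$ changes $\mathbb Ef_0$ by at most $\mathbb E|\eta|^2/2$. Comparing both $\beta_{0,n}$ and $\beta_*$ with $\mathcal N(m,Q\Gamma Q/n)$ shows that $d_0$ is small. Similarly, $f=f_0*\mathcal N(0,tI/n)$ satisfies $|f-f_0|\le\gamma t/2\le CR$. Also $|\nabla f(b)|\le C+|b|$ and $\|\nabla^2f\|\le1$.

Expand $f$ around $\beta$ using (10) and (11). Linearizing in $\mu$ costs at most $\mathbb E[|\mu|(|\mu|+|\xi_g|/\sqrt n)]\le Cn^{-3/2}$. Replacing $G^+$ by $G$ in the first and second order terms costs $Cn^{-2}$. Note that $h-S\beta=\mathbb E_z[\rho rx]$. So, up to $O(n^{-1/2})$ and the remainders in (14), the quantity $n\,\mathbb E[f(\beta_{k,n-k})-f(\beta_{k-1,n-k+1})]$ is the expectation of
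$$\nabla f(\beta)^\top G\,\mathbb E_z[(\rho_G-\rho)rx]+\frac1{2n}\operatorname{tr}\Big[\nabla^2f(\beta)\,G\Big(\mathbb E_z[(\rho_G^2-\rho^2)r^2xx^\top]+\Gamma(\beta)-\Gamma_M\Big)G\Big].$$

By (6), $|\rho_G^2-\rho^2|\,|Gx|^2/n\le C|\rho_G-\rho|$. The two terms involving $\rho_G$ are thus at most $C(1+|\beta|^2)\mathcal E(G)$ in absolute value. Their mean is small by Step 1.

By Step 3, the remaining term contributes at most $\|\mathbb E\Gamma(\beta)-\mathbb E\Gamma(\beta_*)\|_{\rm tr}/n$ plus a small quantity. For symmetric $A$ with $\|A\|\le1$, the function $b\mapsto\operatorname{tr}(A\Gamma(b))/n$ lies in $C\mathcal F$, by (1) and (6). Also $\|\beta-\beta_{k-1,n-k+1}\|_2\le Cn^{-1/2}$. So this trace norm term is at most $Cd_{k-1}+Cn^{-1/2}$.

Summing the steps, and passing between $f_0$ and $f$ only at the two ends, we obtain
$$d_k\le C\big(R+n^{-c}R^{-1/2}\big)+\frac Cn\sum_{j<k}d_j.$$
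The discrete Gronwall inequality and Lemma A.2(b) prove (8).

#### A.2.2 Low dimensions

Now $\gamma\le n^{-c}$, so any positive power of $\gamma$ absorbs any power of $L$. Put $E=\gamma^{\min(2,q/2-1)}$. Then $E\le CR$; for $q>4$ this uses $\min(2,q/2-1)>2-4/q$. For $q>4$ we also have $\gamma\delta^{1-4/q}\le CR$.

Let $G=(I+\hat\Sigma)^{-1}$, $r_i=y_i-x_i^\top m$ and $\rho_i=\rho(x_i)$. The vectors $\zeta_i=\rho_ir_ix_i-m$ are iid and centered. With $\bar\zeta$ their average,
$$\hat\beta-m=G\bar\zeta+G\,\frac1n\sum_i(1-\rho_i)r_ix_i.$$
By (7), (6) and (4), the last term has mean square at most $CE$. If $q\le4$, then (4) and Lemma A.1 give $\mathbb E|\bar\zeta|^2+\operatorname{tr}\Omega\le C\gamma^{q/2-1}=CE$, which finishes this case.

Let $q>4$. Put $v=Q\bar\zeta$ and $\Sigma=\mathbb Exx^\top$. Then $\mathbb E|\zeta_1|^2\le Cp$, so $\mathbb E|v|^2\le C\gamma$. We have $G\bar\zeta-v=-G(\hat\Sigma-S)v$. With $a_i=x_i^\top Q\zeta_i/n$,
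$$(\hat\Sigma-S)v=\frac1n\sum_ia_ix_i+\frac1{n^2}\sum_{i\ne j}(x_ix_i^\top-\Sigma)Q\zeta_j+\Big(\frac{n-1}n\Sigma-S\Big)v.$$
We bound the three terms after multiplication by $G$.

- We have $|a_i|\le(1-\rho_i)|r_i|+|x_i^\top Qm|/n$. By (7) and (4), the first term has mean square at most $CE$.
- In the second term, summands belonging to different unordered pairs are orthogonal. Since $\mathbb E[|x|^2(w^\top x)^2]\le Cp|w|^2$, the mean square is at most $C\gamma^2$.
- By (4), $\|\Sigma-S\|\le\sup_{|w|=1}\mathbb E[\omega^2(w^\top x)^2]\le C\gamma$. So the third term has mean square at most $C\gamma^3$.

Thus $\mathbb E|\hat\beta-m-v|^2\le CR$.

The marginals of $Q\zeta_i$ are bounded in $L^{q/2}$, and $\operatorname{Cov}v$ is the matrix $\Omega'$ in the proof of Lemma A.1. Theorem 4 with $s=q/2$ gives
$$W_2^2(v,\mathcal N(0,\Omega'))\le C\gamma\delta^{1-4/q}\le CR.$$
Finally, $\Omega-\Omega'=\mathcal T\Omega$ is positive semidefinite, with trace at most $\mathbb E[|x|^2x^\top\Omega x]/n\le C\gamma\operatorname{tr}\Omega\le C\gamma^2$. Adding an independent Gaussian with this covariance completes the proof. ∎

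### A.3 Proof of Theorem 2

**Reduction.** Let $d\ge1$ be the largest power of two with $d\le p$ and $d\le n\log(2d)$. Either $2d>p$ or $2d>n\log(4d)$. In both cases $R_q(n,d)\ge cR_q(n,p)$. We can pad the features with zeros, and projections of Gaussians are Gaussian. So we may assume that $p$ is a power of two and $\delta=\gamma/L$.

**Construction.** Fix an even integer $k\ge q$. We use the standard construction of $k$-wise independent signs (Joffe, 1974). For $p\ge2$, index the coordinates by the field $\mathbb F_p$ of characteristic two. Put $v_j=(-1)^{\operatorname{Tr}P(j)}$, where $P$ is a uniform polynomial of degree less than $k$ and $\operatorname{Tr}$ is the trace to $\mathbb F_2$. For $p=1$, let $v$ be a random sign.

The vector $v$ is uniform on a multiplicative group $\mathcal V$ with at most $(2p)^k$ elements. Its law is invariant under translations of the index. Its coordinates are $k$-wise independent signs, so $\|w^\top v\|_k\le C|w|$ by Khintchine's inequality.

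Let $\pi=\delta$ if $q\ge4$, and $\pi=\min\{\delta,\gamma^{q/2}\}$ otherwise. Put $\ell=\min\{\gamma^{-1/2},\pi^{-1/q}\}$. In both cases $R=\pi^{1-2/q}\gamma\ell^2$ and $\gamma\ell^2\le1$.

Let $b$ be Bernoulli with mean $c_0\pi$, and let $\epsilon$ be a random sign, with $b,\epsilon,v$ independent. Set
$$x=\theta\,b\,\ell\,v,\qquad y=\theta\,b\,\pi^{-1/q}\epsilon .$$
Condition (1) holds for a small constant $\theta\le1$. We choose $c_0\le1/2$ below.

**Mean and covariance.** The signs $\epsilon_i$ give $\mathbb E\hat\beta=0$. The law of $\hat\beta$ is invariant under coordinatewise multiplication by $\mathcal V$, which makes its covariance diagonal. Translation invariance then gives $\operatorname{Cov}\hat\beta=\sigma_0^2I$ for some $\sigma_0$.

Let $\mathcal K=(x_i^\top x_j/n)_{i,j}$, $\kappa=\theta^2\gamma\ell^2\le1$ and $\mu=nc_0\pi\le c_0p/L\le p$. Then
$$\mathbb E\operatorname{tr}\mathcal K=\mu\kappa,\qquad \mathbb E\operatorname{tr}\mathcal K^2\le\mu\kappa^2(1+\mu/p)\le2\mu\kappa.$$
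Average over the signs, and apply Jensen's inequality to $u\mapsto(u+\lambda)^{-2}$ under the size-biased mean spectral measure of $\mathcal K$. This gives
$$p\sigma_0^2=\frac{\theta^2\pi^{-2/q}}n\,\mathbb E\operatorname{tr}[\mathcal K(\mathcal K+\lambda I)^{-2}]\ge\frac{\theta^2\pi^{-2/q}\mu\kappa}{n(2+\lambda)^2}=\frac{c_0\theta^4R}{(2+\lambda)^2}.\tag{15}$$

**Entropy.** A nonzero datapoint takes one of $A\le2(2p)^k$ equally likely values. The estimator depends only on how often each value occurs. A nonnegative integer variable with mean $u$ has entropy at most $u[1+\log(1+1/u)]$, by comparison with the geometric law. Hence the entropy $H$ of $\hat\beta$ satisfies
$$H\le\mu\,[1+\log(1+A/\mu)]\le\frac{c_0p}L\big[1+\log(3/c_0)+kL\big].$$
Here we used monotonicity in $\mu$ and $L\le p$. Choose $c_0$ so that $H\le p/8$.

**Conclusion.** Couple $\hat\beta$ in any way with $Z\sim\mathcal N(0,I_p)$, and let $P$ be its probability mass function. For $a>0$,
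$$\mathbb E\big[P(\hat\beta)\,e^{a\hat\beta^\top Z-a^2|\hat\beta|^2/2}\big]\le\sum_{w}P(w)\,\mathbb Ee^{aw^\top Z-a^2|w|^2/2}=1.$$
Jensen's inequality gives $a\,\mathbb E\hat\beta^\top Z\le H+a^2p\sigma_0^2/2$. Optimizing over $a$ yields $\mathbb E\hat\beta^\top Z\le\sqrt{2Hp}\,\sigma_0\le p\sigma_0/2$. Therefore $W_2^2(\hat\beta,\sigma_0Z)\ge p\sigma_0^2$.

For any Gaussian $N$, Lemma A.2(a) gives $W_2(\sigma_0Z,N)\le W_2(\hat\beta,N)$. By the triangle inequality, $W_2^2(\hat\beta,N)\ge p\sigma_0^2/4$. Now use (15). ∎

### A.4 Proof of Corollary 3

We keep $\lambda=1$ and the notation of Section A.2.1. Rosenthal's inequality gives (1). Split a quadratic form in $u$ into its diagonal and off-diagonal parts. The von Bahr–Esseen inequality for the former and a variance bound for the latter give
$$\sup_{\|A\|\le1}\mathbb E|x^\top Ax-\operatorname{tr}(A\Sigma)|\le Cp^{\max(1/2,\,2/q)}.\tag{16}$$

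Put $Q_0=(c_p\Sigma+I)^{-1}=I-D$. The equation for $c_p$ says that $c_p=1/(1+\operatorname{tr}(\Sigma Q_0)/n)$, so $c_p\ge c$. By (16), $\mathbb E|\rho_{Q_0}-c_p|$ is small. By (5), so is $\|S(Q_0)-c_p\Sigma\|$. Lemma A.1 then shows that $\|Q-Q_0\|$ is small, and hence so is $\mathbb E|\rho-c_p|$. Since $m=(I-Q)\beta$, the distance $|m-D\beta|$ is small.

Let $\bar\tau^2=\mathbb E\varsigma^2=\sigma^2+|\Sigma^{1/2}(m-\beta)|^2+\operatorname{tr}(\Sigma\Omega)$. Uniformly over $\|A\|\le1$, the variable $[\rho^2x^\top Ax-c_p^2\operatorname{tr}(A\Sigma)]/n$ is bounded and small in $L^1$. By (5) and duality, $\|\Gamma-\bar\tau^2c_p^2\Sigma\|_{\rm tr}/n$ is small. Hence so is $\|\Omega-\bar\tau^2c_p^2Q_0\Sigma Q_0/n\|_{\rm tr}$.

Taking the trace against $\Sigma$ gives
$$\bar\tau^2\,(1-\operatorname{tr}(D^2)/n)=\sigma^2+|\Sigma^{1/2}(I-D)\beta|^2+O(n^{-c}).$$
Since $1-\operatorname{tr}(D^2)/n\ge1-\operatorname{tr}(D)/n=c_p$, the difference $|\bar\tau^2-\tau^2|$ is small. The Powers–Størmer inequality $\|\Omega^{1/2}-\Omega_0^{1/2}\|_F^2\le\|\Omega-\Omega_0\|_{\rm tr}$, applied with $\Omega_0=\tau^2c_p^2Q_0\Sigma Q_0/n$, and Theorem 1 prove the first assertion.

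For the second, the first gives $|\mathbb E\hat\beta-D\beta|\to0$. Let $|w|\le1$ and $\Delta_i=w^\top(\hat\beta-\hat\beta_{-i})$, where $\hat\beta_{-i}$ omits datapoint $i$. By (10), and since $q>4$,
$$\|\Delta_i\|_q\le Cn^{-1/2},\qquad \mathbb E_{z_i}\Delta_i^2\le Cn^{-2}(1+|\hat\beta_{-i}|^2).$$
The $i$-th Doob martingale difference of $w^\top\hat\beta$ equals that of $\Delta_i$. The Burkholder–Rosenthal inequality therefore gives $\mathbb E|w^\top(\hat\beta-\mathbb E\hat\beta)|^q\le Cn^{1-q/2}$. This is summable, and the Borel–Cantelli lemma applies. ∎

### A.5 Proof of Theorem 4

Constants here depend only on $s$. As in Zhai (2018), we replace summands one at a time, using those already replaced as smoothing. The case $\delta=1$ is trivial, so let $\delta=p/(nL)<1$.

**Truncation.** Put $B^2=p\delta^{-2/s}$. Replace $\zeta_i$ by the centered version of $\zeta_i1_{\{|\zeta_i|\le B\}}$. This changes the normalized sum by at most $p^{s/2}B^{2-s}=p\delta^{1-2/s}$ in mean square. By Lemma A.2(a), the Gaussian limit moves by no more. So we may assume that $|\zeta_i|\le2B$ and $\|w^\top\zeta_i\|_s\le2|w|$.

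**Smoothing.** Let $\eta=\zeta_1/\sqrt n$ and $\Lambda=\operatorname{Cov}\eta$. Fix $0<c_2<1/4-1/(2s)$, and put
$$t=\frac{4B^2}{c_2nL}=\frac4{c_2}\,\delta^{1-2/s},\qquad V_k=tI+k\Lambda.$$
Since $1/n\le\delta$, we have $\operatorname{tr}V_{16}\le Cp\delta^{1-2/s}$. So we may add an independent $\mathcal N(0,V_{16})$ vector to both sides. Convolution does not increase $W_2$, so it suffices to bound $\sum_{k=16}^{n+15}w_k$, where
$$w_k=W_2\big(\operatorname{law}(\eta)*\mathcal N(0,V_k),\ \mathcal N(0,V_{k+1})\big).$$

**One step.** Let $V=V_k$, and let $\phi$ be the density of $\mathcal N(0,V)$. The eigenvalues $\theta_j$ of $V^{-1}\Lambda$ lie in $[0,1/k]$, and their sum is at most $\operatorname{tr}\Lambda/t\le c_2L$. Hence the density of $\mathcal N(0,V_{k+1})$ is at least $e^{-c_2L/2}\phi$.

Let $U$ be either $\eta$ or $\tilde\eta\sim\mathcal N(0,\Lambda)$. Then
$$\mathbb E\phi(\cdot-U)-\phi=-\operatorname{div}\int_0^1\mathbb E[U\phi(\cdot-uU)]\,du.$$
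Define
$$J_U(b)=\int_0^1\mathbb E\Big[U\Big(\frac{\phi(b-uU)}{\phi(b)}-1-u\,U^\top V^{-1}b\Big)\Big]du.$$
The subtracted terms depend only on the first two moments of $U$. So the two densities in $w_k$ differ by $-\operatorname{div}(\phi(J_\eta-J_{\tilde\eta}))$.

Let $U'$ be an independent copy of $U$, and $a=U^\top V^{-1}U'$. The inner product in $L^2(\phi)$ of the parenthesized functions for $U$ and $U'$ is $e^{u^2a}-1-u^2a$. Therefore
$$\|J_U\|_{L^2(\phi)}^2\le\mathbb E\big[|U^\top U'|\,a^2e^{|a|}\big].$$
For both choices of $U$ we have $\mathbb Ea^2=\sum_j\theta_j^2\le\min\{p/k^2,L\}$. We claim that in both cases
$$\|J_U\|^2_{L^2(\phi)}\le Ce^{c_2L}L^{2/s}\,\frac{\sqrt p}n\Big(\frac p{k^2}\Big)^{1-1/s}.\tag{17}$$

For $U=\eta$, we have $|a|\le c_2L$. Conditioning on $U$ gives $\|U^\top U'\|_s\le4\sqrt p/n$. Hölder's inequality with exponents $s$ and $s/(s-1)$ proves (17).

For $U=\tilde\eta$, the variable $a$ has the law of $\sum_j\theta_jN_jN_j'$, with independent standard normal $N_j,N_j'$. Since $k\ge16$,
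$$\mathbb Ee^{\pm4a}=\prod_j(1-16\theta_j^2)^{-1/2}\le e^{c_2L}.$$
Also $\|a\|_8^2\le C\,\mathbb Ea^2$ by Gaussian hypercontractivity, and $\|U^\top U'\|_2=\|\Lambda\|_F\le4\sqrt p/n$. Hölder's inequality with exponents $2,4,4$ proves (17).

**Summation.** By Lemma A.2(c) and (17),
$$\sum_kw_k\le Ce^{c_2L}L^{1/s}\,p^{3/4-1/(2s)}\,n^{1/s-1/2}=C\sqrt p\,\delta^{1/2-1/s}\cdot\frac{(2p)^{c_2}L^{1/2}}{p^{1/4-1/(2s)}}.$$
The last fraction is bounded, by the choice of $c_2$. ∎
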